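# A short proof of infinitesimal splitting for sets with Alberti representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Eriksson-Bique proved that, on a closed subset of $\mathbb R^n$ with a doubling measure, $k$ independent Alberti representations force all tangents at almost every point to split off a $k$-plane. We give a short elementary proof of their theorem in full generality. It rests on one inequality for the distance function of the set. The only results quoted are Lebesgue's density theorem and the almost everywhere differentiability of Lipschitz functions of one variable.

## 1. The theorem

We use the definitions of [DE]. Write $d_S(p)=\operatorname{dist}(p,S)$, and let $B(x,r)$ be the closed ball. Let $X\subseteq\mathbb R^n$ be closed. A Radon measure $\mu_0$ on $X$ is *doubling* if there is a constant $D$ with
$$0<\mu_0(B(x,2r))\le D\,\mu_0(B(x,r))\qquad (x\in X,\ r>0).$$

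**Tangents.** A closed set $Y$ is an (intrinsic) *tangent* of $X$ at $x\in X$ if, for some positive $r_j\to0$, the sets $X_j=r_j^{-1}(X-x)$ converge to $Y$ in the pointed Hausdorff sense. This means that, for every $R>0$,
$$\sup_{X_j\cap B(0,R)}d_Y\to0\quad\text{and}\quad\sup_{Y\cap B(0,R)}d_{X_j}\to0.$$
The sets $X_j$ and $Y$ contain $0$, so their nearest points to any $y$ lie in $B(0,2|y|)$. Hence
$$d_Y(y)=\lim_j d_{X_j}(y)=\lim_j\frac{d_X(x+r_jy)}{r_j}\qquad(y\in\mathbb R^n).\tag{1}$$

**Alberti representations.** A *fragment* is a bi-Lipschitz map $\gamma$ from a compact subset of $\mathbb R$ of positive measure into $X$. An *Alberti representation* of a measure $\mu$ consists of a probability measure $P$ on the space of fragments and a measurable family of measures $\nu_\gamma\ll\mathcal H^1|_{\operatorname{im}\gamma}$ such that
$$\mu(A)=\int\nu_\gamma(A)\,dP(\gamma)\qquad\text{for every Borel }A\subseteq X.\tag{2}$$

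A *cone* is a set $C=\{w\in\mathbb R^m\setminus\{0\}:w\cdot e\ge\theta|w|\}$, where $|e|=1$ and $\theta\in\mathbb R$. Let $\phi:X\to\mathbb R^m$ be Lipschitz. A representation is *in the $\phi$-direction of $C$* if, for $P$-a.e. $\gamma$, we have $(\phi\circ\gamma)'(s)\in C$ for a.e. $s\in\operatorname{dom}\gamma$.

We call $k$ representations *independent* if, for some $m$ and some Lipschitz $\phi:X\to\mathbb R^m$, they are in the $\phi$-directions of cones $C_1,\dots,C_k$ such that every choice of vectors $w_i\in C_i$ is linearly independent.

**Tangent directions.** For a closed set $S\subseteq\mathbb R^N$ and $x\in S$, put
$$T_S(x)=\{v\in\mathbb R^N:\ d_S(x+tv)=o(|t|)\text{ as }t\to0\}.$$
Here $t$ takes both signs, so $T_S(x)$ is closed under multiplication by real scalars.

> **Theorem.** Let $X\subseteq\mathbb R^n$ be a closed set with a doubling Radon measure $\mu_0$. Let $\mu\ll\mu_0$ be a Radon measure with $k$ independent Alberti representations. Then for $\mu$-a.e. $x\in X$:
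>
> (a) $T_X(x)$ is a linear subspace of dimension at least $k$;
>
> (b) for every subspace $V\subseteq T_X(x)$, every tangent $Y$ of $X$ at $x$ is a product $Z\times V$, with $Z\subseteq V^\perp$ closed.

Choosing $V$ of dimension $k$ gives the main theorem of David and Eriksson-Bique [DE, Theorem 1.2].

## 2. Earlier proofs and what is new

There are three earlier approaches to this splitting.

1. **Moving the base point.** The original proof [DE] uses a result of Bate [B, Corollary 2.13] to find $k$ fragments through almost every point. It blows these up, together with $X$ and $\phi$, to get lines through the origin of a tangent. To obtain lines through the other points, and to prove their independence, it uses a version of Preiss's principle [P] that a tangent with a moved base point is again a tangent. This version concerns pairs of a set and a Lipschitz map. Its proof occupies an appendix, uses a quasi-metric on such pairs, a separability lemma and outer density points, and refers to [D] for several steps.

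2. **Tangent measures.** Del Nin and Merlo [DM, Proposition 2.9] show that, for any Radon measure, the tangent measures at almost every point are invariant along the decomposability bundle of Alberti and Marchese [AM]. See also [Me, Theorem 2.18]. This relies on the description of the bundle by normal currents. To recover the theorem above, one must also pass from measures to sets and bound the dimension of the bundle. The latter can be done with the differentiability theorem of [AM].

3. **Fragment-wise differentiation.** Caamaño, Eriksson-Bique and Soultanis [CES, Theorem 5.1] obtain a splitting in Banach spaces with the Radon–Nikodym property. They first develop fragment-wise differentials and a decomposability bundle in that setting. They then show that rescalings of suitable pieces of the set are close to products along the bundle.

The last two results cover settings that we do not treat.

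What is new here is the proof. We work with $T_S(x)$, which is defined at every point without reference to curves or measures, and prove one inequality for it, (3) below. Applied to $X$, the inequality gives the splitting. Applied to the graph of $\phi$, it gives the dimension bound. The proof needs no base point principle, space of tangents, blow-up of maps, decomposability bundle, measurable selection or differential of $\phi$. It uses no result of the papers above. It also identifies the largest subspace along which all tangents split (Remark 1).

The techniques are classical. Making an estimate uniform on countably many pieces and passing to density points also underlies Preiss's principle and the argument of [CES]. Our use of it is modelled on Preiss and Zajíček [PZ], who showed that the directions of differentiability of a Lipschitz map form a subspace outside a $\sigma$-directionally porous set. Their theorem does not apply here, since its exceptional set may contain all of $X$. The set $T_S(x)$ is the symmetric part of the adjacent cone of set-valued analysis, and passing to a graph is a standard device.

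We quote two textbook facts (see, for example, [Ma]).

- If $\sigma$ is a Radon measure on $\mathbb R^N$ and $E$ is Borel, then $\sigma$-a.e. $x\in E$ is a *density point* of $E$: that is, $\sigma(B(x,r)\setminus E)/\sigma(B(x,r))\to0$ as $r\to0$.
- A Lipschitz map from an interval to $\mathbb R^N$ is differentiable almost everywhere. The same then holds on a compact subset of $\mathbb R$, by extending affinely across the gaps.

## 3. The proof

**Lemma 1.** *Let $S\subseteq\mathbb R^N$ be a closed set with a doubling measure $\sigma$. Then $\sigma$-a.e. $x\in S$ has the following property: for all $v\in T_S(x)$ and all $y\in\mathbb R^N$,*
$$d_S(x+ty+tv)\le d_S(x+ty)+o(|t|)\qquad\text{as }t\to0.\tag{3}$$
*At every such point, $T_S(x)$ is a linear subspace.*

*Proof.* First, if $x\in E$ is a density point of a closed set $E\subseteq S$, then
$$d_E(z)=o(|z-x|)\qquad\text{as }z\to x,\ z\in S.\tag{4}$$
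Indeed, fix $\eta\in(0,1)$ and suppose that $d_E(z)>\eta r$, where $r=|z-x|$. Then $B(z,\eta r)\subseteq B(x,2r)\setminus E$, while $B(x,2r)\subseteq B(z,3r)$. Doubling gives $\sigma(B(x,2r)\setminus E)\ge c\,\sigma(B(x,2r))$, where $c>0$ depends only on $\eta$ and the doubling constant. This is impossible for small $r$.

Now, for $q\in\mathbb Q^N$ and rational $\varepsilon,\delta>0$, consider the closed set
$$E_{q,\varepsilon,\delta}=\{z\in S:\ d_S(z+tq)\le\varepsilon|t|\text{ whenever }|t|\le\delta\}.$$
There are countably many of these sets, so almost every $x\in S$ is a density point of each one that contains it. Fix such an $x$.

Let $v\in T_S(x)$, let $y\in\mathbb R^N$, and let $\varepsilon>0$ be rational. Choose $q\in\mathbb Q^N$ with $|q-v|<\varepsilon$. Since $d_S(x+tq)\le|q-v||t|+o(|t|)$, the point $x$ lies in $E=E_{q,\varepsilon,\delta}$ for some $\delta$.

Let $z_t$ be a point of $S$ nearest to $x+ty$. Then $|z_t-x|\le2|t||y|$, so by (4) there are points $e_t\in E$ with $|e_t-z_t|=o(|t|)$. For $|t|\le\delta$,
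$$
\begin{aligned}
d_S(x+ty+tv)&\le|x+ty-e_t|+|t||v-q|+d_S(e_t+tq)\\
&\le d_S(x+ty)+o(|t|)+2\varepsilon|t|.
\end{aligned}
$$
As $\varepsilon$ is arbitrary, this proves (3). Taking $y\in T_S(x)$ in (3) shows that $T_S(x)$ is closed under addition, so it is a subspace. ∎

For a Lipschitz map $\phi:X\to\mathbb R^m$, write
$$F(x)=(x,\phi(x)),\qquad G=F(X)\subseteq\mathbb R^n\times\mathbb R^m.$$
The graph $G$ is closed.

**Lemma 2.** *If $\mu$ has an Alberti representation in the $\phi$-direction of a cone $C$, then $T_G(F(x))$ meets $\mathbb R^n\times C$ for $\mu$-a.e. $x$.*

*Proof.* Let $A$ be the set of $x\in X$ for which $T_G(F(x))$ meets $\mathbb R^n\times C$. We first check that $A$ is Borel. The function
$$h(x,u)=\limsup_{t\to0}\frac{d_G(F(x)+tu)}{|t|}$$
is $1$-Lipschitz in $u$. It is Borel in $x$, because $t$ may be restricted to the rationals. Write $\mathbb R^n\times C$ as a countable union of nonempty compact sets $K_j$. Then
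$$A=\bigcup_j\Big\{x:\min_{u\in K_j}h(x,u)=0\Big\}.$$
Each minimum equals the infimum over a countable dense subset of $K_j$, so $A$ is Borel.

For $P$-a.e. $\gamma$, almost every $s\in\operatorname{dom}\gamma$ is a Lebesgue density point of $\operatorname{dom}\gamma$ at which $u=(F\circ\gamma)'(s)$ exists and lies in $\mathbb R^n\times C$. For such an $s$, density provides $s_t\in\operatorname{dom}\gamma$ with $s_t=s+t+o(|t|)$. Then
$$G\ni F(\gamma(s_t))=F(\gamma(s))+tu+o(|t|).$$
Thus $u\in T_G(F(\gamma(s)))$, and so $\gamma(s)\in A$.

Since $\gamma$ is Lipschitz, it follows that $\mathcal H^1(\operatorname{im}\gamma\setminus A)=0$, and hence $\nu_\gamma(X\setminus A)=0$. By (2), $\mu(X\setminus A)=0$. ∎

**Proof of the Theorem.** Let $\phi$ and $C_1,\dots,C_k$ be as in the definition of independence, and let $L$ be the Lipschitz constant of $\phi$. The map $F:X\to G$ is bi-Lipschitz, so $F_*\mu_0$ is a doubling measure on $G$. Since $\mu\ll\mu_0$, for $\mu$-a.e. $x$ the conclusion of Lemma 1 holds both for $X$ at $x$ and for $G$ at $F(x)$, and that of Lemma 2 holds for each $C_i$. Fix such an $x$.

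(a) Both $T_X(x)$ and $W=T_G(F(x))$ are linear subspaces. The space $W$ contains vectors $(v_i,w_i)$ with $w_i\in C_i$ for $i=1,\dots,k$. The $w_i$ are linearly independent, so $\dim W\ge k$.

If $(v,w)\in W$, then by definition there are points $x_t\in X$ with
$$x_t=x+tv+o(|t|),\qquad\phi(x_t)=\phi(x)+tw+o(|t|).$$
Hence $v\in T_X(x)$ and $|w|\le L|v|$. So $(v,w)\mapsto v$ is an injective linear map from $W$ to $T_X(x)$, and $\dim T_X(x)\ge k$.

(b) Let $Y$ be a tangent at $x$ along the scales $r_j$, and let $y\in Y$ and $v\in V$. Put $S=X$ and $t=r_j$ in (3), divide by $r_j$, and use (1). This gives
$$d_Y(y+v)\le d_Y(y)=0.$$
Thus $Y+V=Y$. A point therefore lies in $Y$ exactly when its orthogonal projection to $V^\perp$ does. In other words, $Y=Z\times V$, where $Z$ is the closed set $Y\cap V^\perp$. ∎

## 4. Two by-products

**Remark 1 (the subspace $T_X(x)$ is optimal).** Suppose that every tangent at $x$ splits along a subspace $V$. Then $V\subseteq T_X(x)$.

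Indeed, every tangent contains $0$, and hence contains $V$. Suppose $v\in V\setminus T_X(x)$. After possibly replacing $v$ by $-v$, there are $c>0$ and positive $r_j\to0$ with $d_X(x+r_jv)\ge cr_j$. By the Arzelà–Ascoli theorem applied to their distance functions, a subsequence of the sets $r_j^{-1}(X-x)$ converges to a tangent $Y$. Then (1) gives $v\notin Y$, a contradiction.

So, at almost every point, $T_X(x)$ is exactly the largest subspace along which all tangents split.

**Remark 2 (doubling can be weakened).** Call $E\subseteq S$ *porous in $S$* if (4) fails at every $x\in E$. For any $E\subseteq S$, the set $E'$ of points of $E$ at which (4) fails is porous in $S$, because $d_{E'}\ge d_E$.

The measure entered the proof of Lemma 1 only through (4). Hence, for an arbitrary closed set $S$, the conclusion of that lemma holds outside a countable union of sets porous in $S$. Porosity is preserved by the bi-Lipschitz map $F$ and by its inverse. The Theorem therefore holds with no $\mu_0$ at all, provided that $\mu$ vanishes on sets porous in $X$. This hypothesis is also used in [CES].
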